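# An All-Order Bootstrap for Non-uniformly Hyperbolic Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of the bootstrap for dynamical systems relies on a spectral gap that survives errors in the estimated map. This excludes the standard models of chaos, the logistic and Hénon maps. We construct a bootstrap for such systems from one orbit of length $n$, with the map, the invariant measure and the variance all unknown. For Collet–Eckmann logistic maps, and for every analytic planar diffeomorphism modelled by a Young tower with exponential tails, it recovers the law of the Studentized ergodic average with Lévy error $O(\exp(-n^\theta))$ for some $\theta>0$. It is therefore accurate to all orders. It also estimates space averages with error $O(\exp(-n^\theta))$. The proof replaces Edgeworth expansions by a coupling of the orbits of two nearby maps, valid in any dimension.

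**Keywords:** the bootstrap, Young towers, Hénon map, logistic map, shadowing, SRB measures.

## 1. Introduction

Iterated maps are basic models of irregular behaviour in physics, ecology and engineering. An experiment typically records a single orbit
$$X_i=g(X_{i-1}),\qquad X_0\sim\nu, \tag{1.1}$$
where neither the map $g$ nor its invariant measure $\nu$ is known. From $X_0,\dots,X_{n-1}$ one estimates quantities such as the space average $A=\nu(h)$ of an observable $h$, and one would like to know how reliable the estimate is. See [18] for a survey.

The bootstrap [11] addresses this question by simulation. For weakly dependent time series, its block version is second-order correct under conditional Cramér conditions [15]. Fernando and Zou [14] introduced a bootstrap designed for (1.1), which iterates an estimate $\hat g$ of $g$. When the asymptotic variance is known, they proved an error of $o(n^{-1/2})$. When it is unknown, they obtained $O(n^{-1/3})$ for smooth expanding maps and $O(n^{-1/6})$ for piecewise expanding maps. Their argument needs a spectral gap that is uniform over the estimated maps. It also needs a consistent estimate of the initial density. Their simulations succeed for the logistic map as well, and they suggest that the bootstrap may be accurate for the non-uniformly hyperbolic systems of Young [27].

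The obstacle is that such systems are unstable. Arbitrarily close to a chaotic logistic map there are maps with an attracting periodic orbit, and the physical measure depends discontinuously on the parameter [22]. So $\hat g$ may have no spectral gap and no central limit theorem, however accurate it is.

In this paper, we show that a bootstrap for these systems is nevertheless accurate to all orders. Let $F_n$ be the law of the Studentized ergodic average, or of any statistic whose Lipschitz constant grows polynomially in $n$. We construct a bootstrap law $F_n^*$ and an estimator $A_n^*$ such that, with probability at least $1-Ce^{-c\sqrt n}$,
$$d_L(F_n^*,F_n)\le 4e^{-n^\theta},\qquad |A_n^*-A|\le 2e^{-2n^\theta}. \tag{1.2}$$
Here $d_L$ is the Lévy distance and $\theta>0$. This is Theorem 8.3. It covers almost every chaotic logistic map, the Benedicks–Carleson Hénon attractors, and all analytic planar diffeomorphisms modelled by Young towers with exponential tails. In $\mathbb R^d$ it covers such diffeomorphisms when $\nu$ has dimension greater than $d-1$. The second bound in (1.2) should be compared with the rate $n^{-1/2}$ of the ergodic average itself. We know of no earlier proof of higher-order accuracy for a bootstrap on the logistic or Hénon family.

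The proof has three ingredients. First, we couple the orbits of $\hat g$ with *correctly distributed* orbits of $g$, for a time that is a negative power of $\|\hat g-g\|_{C^1}$. Second, we read $F_n^*$ off a few long pseudo-orbits and take a median. This removes both the initial density and the runs that have been captured by a spurious attractor. Third, we show that an analytic map is determined, up to a stretched exponentially small error, by one orbit on a fractal attractor.

Finite-time shadowing under a bound on the inverse of the linearized equation is classical [8, 16, 23], and we use the least squares shadowing direction of [24]. However, a shadowing orbit need not be statistically typical [6], so shadowing alone does not justify a bootstrap. The new point is that the shadowing map almost preserves volume on finite horizons. We prove this by Moser's deformation method [19]. The closest earlier result is that of Dobbs and Korepanov [9], who found the sharp timescale on which ergodic averages persist near a Misiurewicz quadratic map. Our timescale is not sharp, but our result concerns the law of the whole orbit and holds in any dimension.

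As in [14], the state is observed fully and without noise. We assume that the data are stationary. Analyticity is used only to construct $\hat g$. We do not optimize exponents, and we report no simulations.

The paper has two parts. Part 1 states the assumptions (Section 3), proves the coupling theorem (Section 4) and verifies the assumptions for Young towers (Section 5). Part 2 gives the algorithm (Section 6), proves its accuracy for a general estimator $\hat g$ (Section 7), and constructs $\hat g$ (Section 8).

## 2. Notation and Preliminaries

Let $g:\mathbb R^d\to\mathbb R^d$ be $C^2$. Let $\nu$ be an invariant probability measure whose support $\mathcal X$ lies in the interior of the cube $Q=[-R,R]^d$. Norms $\|\cdot\|_{C^k}$ are taken over $Q$. The observable $h:Q\to\mathbb R$ is Lipschitz, and $A=\nu(h)$. The positive constants $c,C$ may change from line to line.

We study statistics $T_n=t_n(X_0,\dots,X_{n-1};A)$, where the known function $t_n:Q^n\times h(Q)\to\mathbb R$ satisfies
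$$|t_n(\mathbf x;a)-t_n(\mathbf y;b)|\le\Lambda_n\Big(|a-b|+\sum_i|x_i-y_i|\Big),\qquad \Lambda_n\ge1. \tag{2.1}$$
We write $F_n$ for the distribution function of $T_n$. The main examples are
$$\sqrt n\,(\bar h_n-A)\qquad\text{and}\qquad \frac{\sqrt n\,(\bar h_n-A)}{\max(\hat\sigma_n^2,\,n^{-1})^{1/2}},$$
where $\bar h_n$ is the ergodic average and $\hat\sigma_n^2$ is a batch-means or lag-window variance estimator. In both cases $\Lambda_n$ grows at most polynomially.

The Lévy distance $d_L(F,G)$ is the least $\eta$ such that $F(z-\eta)-\eta\le G(z)\le F(z+\eta)+\eta$ for all $z$.

For $\mathbf x=(x_0,\dots,x_N)$, define $\mathcal D(\mathbf x):(\mathbb R^d)^{N+1}\to(\mathbb R^d)^N$ by
$$(\mathcal D(\mathbf x)\mathbf v)_i=v_{i+1}-Dg(x_i)v_i,\qquad 0\le i<N.$$
Sequences carry the Euclidean norm. The map $\mathcal D$ is always onto. Its least squares right inverse is $\mathcal D^+=\mathcal D^\top(\mathcal D\mathcal D^\top)^{-1}$. The norm $\|\mathcal D^+\|$ is the least $L$ such that $\mathcal D\mathbf v=\mathbf w$ always has a solution with $|\mathbf v|\le L|\mathbf w|$. It is also the reciprocal of the smallest singular value. Hence
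$$\|\mathcal D^+\|\le L,\quad\|\widetilde{\mathcal D}-\mathcal D\|\le\tfrac1{2L}\quad\Longrightarrow\quad\|\widetilde{\mathcal D}^+\|\le2L. \tag{2.2}$$
Finally, we put
$$L_N(x)=\|\mathcal D(x,gx,\dots,g^Nx)^+\|.$$

# Part 1. Statistical Shadowing

## 3. Dynamical Assumptions

**Assumption A (concentration).** Let $m,N\ge1$ and $t>0$, and let $\psi:\mathcal X^m\to\mathbb R$ be $1$-Lipschitz in each variable. Then
$$\mathbb P\Big(\Big|\frac1N\sum_{j<N}\psi(X_j,\dots,X_{j+m-1})-\mathbb E\psi(X_0,\dots,X_{m-1})\Big|>t\Big)\le Ce^{-cNt^2/m^2},$$
where $c$ and $C$ depend only on $(g,\nu)$.

**Assumption B (slow growth).** There is $q_0\ge1$ such that, for $\nu$-almost every $x$, we have $L_N(x)\le N^{q_0}$ for all large $N$.

**Assumption C (physical measure).** One of the following holds.

1. $\nu$ is absolutely continuous.
2. $g$ is a diffeomorphism from a neighbourhood of $\mathcal X$ onto its image, and $\nu$ is an ergodic SRB measure with non-zero Lyapunov exponents of both signs.

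**Assumption D (dimension).** There are $\gamma>d-1$ and a Borel set $E$ with $\nu(E)>0$ such that $\nu(B(x,s))\le Cs^\gamma$ for all $x\in E$ and $s>0$.

**Remark 3.1.** These assumptions concern $g$ alone, and say nothing about nearby maps. Assumption B allows critical points and tangencies. Assumption D is used only in Section 8. Some such condition is needed to learn $g$, since data lying in a hyperplane do not determine the transverse derivative.

## 4. Coupling the Orbits of Nearby Maps

### 4.1. The coupling theorem

The next theorem needs none of the assumptions above.

**Theorem 4.1.** *Let $g,\hat g:\mathbb R^d\to\mathbb R^d$ be $C^2$ maps with second derivatives bounded by $M\ge1$. Suppose that $|\hat g-g|\le\varepsilon$ and $\|D\hat g-Dg\|\le\varepsilon$ everywhere. Let $\mu$ be a probability measure with a $C^1$ density $\rho$, and put $J=\int|\nabla\rho|$. Let $N,L\ge1$, and let $G$ be a Borel set on which $L_N\le L$. Put*
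$$r=2L\sqrt N\,\varepsilon,\qquad\beta=20\,dML^2N^{3/2}\varepsilon.$$
*Then there is a pair $(Z,\hat Z)$ of random points, each with law $\mu$, such that*
$$\mathbb P\Big(Z\in G,\ \max_{i\le N}|\hat g^i\hat Z-g^iZ|\le r\Big)\ge\mu(G)-\beta-rJ.$$

*Proof.* We may assume $\beta\le1$. Put $u=\hat g-g$ and $g_t=g+tu$ for $t\in[0,1]$. On $(\mathbb R^d)^{N+1}$ define
$$\mathcal F_t(\mathbf x)=\big(x_{i+1}-g_t(x_i)\big)_{i<N},\qquad U(\mathbf x)=\big(u(x_i)\big)_{i<N}.$$
The zeros of $\mathcal F_t$ are the orbits of $g_t$. Let $\mathcal D_t=D\mathcal F_t$, and let $\Phi_t$ be the local flow of the $C^1$ vector field
$$V_t=\mathcal D_t^+U.$$
Since $\partial_t\mathcal F_t+\mathcal D_tV_t=-U+U=0$, we have
$$\mathcal F_t\circ\Phi_t=\mathcal F_0 \tag{4.1}$$
wherever $\Phi_t$ is defined.

*Step 1: the flow moves little.* Let $\mathbf x$ be the $g$-orbit of a point of $G$. If $|\mathbf y-\mathbf x|\le2r$, then
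$$\|\mathcal D_t(\mathbf y)-\mathcal D_0(\mathbf x)\|\le2Mr+\varepsilon\le5ML\sqrt N\varepsilon\le\frac1{4L}.$$
By (2.2), $\|\mathcal D_t^+(\mathbf y)\|\le2L$, so $|V_t(\mathbf y)|\le r$. Thus $\Phi_t(\mathbf x)$ exists for $t\in[0,1]$ and stays within $r$ of $\mathbf x$.

*Step 2: the flow almost preserves volume.* Let a dot denote differentiation in a unit direction of $(\mathbb R^d)^{N+1}$. Then $\|\dot{\mathcal D}_t\|\le M$ and $|\dot U|\le\varepsilon$. Differentiating the formula for $\mathcal D^+$ gives
$$(\mathcal D^+)^{\boldsymbol\cdot}=(I-\mathcal D^+\mathcal D)\,\dot{\mathcal D}^\top(\mathcal D\mathcal D^\top)^{-1}-\mathcal D^+\dot{\mathcal D}\,\mathcal D^+.$$
Here $I-\mathcal D^+\mathcal D$ is an orthogonal projection, and $\|(\mathcal D\mathcal D^\top)^{-1}\|=\|\mathcal D^+\|^2$. So, along the trajectories of Step 1,
$$\|DV_t\|\le2M(2L)^2\sqrt N\varepsilon+2L\varepsilon\le10ML^2\sqrt N\varepsilon.$$
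The dimension is $d(N+1)\le2dN$, and hence $|\operatorname{div}V_t|\le\beta$. Liouville's formula yields
$$e^{-\beta}\le\det D\Phi_t(\mathbf x)\le e^\beta. \tag{4.2}$$

*Step 3: passing to initial points.* The map $\Psi_t(\mathbf x)=(x_0,\mathcal F_t(\mathbf x))$ is a diffeomorphism of $(\mathbb R^d)^{N+1}$. Its derivative is block triangular with identity blocks on the diagonal, so its Jacobian is $1$. By (4.1), the map $\Psi_t\circ\Phi_t\circ\Psi_0^{-1}$ has the form
$$(x,\mathbf w)\mapsto(H_t(x,\mathbf w),\mathbf w).$$
Write $H_t(x)=H_t(x,0)$. This map is $C^1$ and injective on an open set containing $G$. Its Jacobian equals that of $\Phi_t$ at the orbit of $x$, so it obeys (4.2) on $G$. Moreover, $\Phi_t$ sends the $g$-orbit of $x$ to the $g_t$-orbit of $H_t(x)$. Therefore, for $x\in G$,
$$\max_{i\le N}|\hat g^i(H_1x)-g^ix|\le r,\qquad|\partial_tH_t(x)|\le r.$$

*Step 4: the coupling.* Let $\xi$ be the measure on $G$ with density $\min\{\rho,(\rho\circ H_1)\det DH_1\}$. Both $\xi$ and $(H_1)_*\xi$ are dominated by $\mu$. Hence $(\mathrm{id},H_1)_*\xi$ can be completed to a coupling of $\mu$ with itself. It remains to bound the mass of $\xi$. Changing variables by $H_t$, we get
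$$\int_G|\rho\circ H_1-\rho|\le r\int_0^1\!\!\int_G|\nabla\rho|\circ H_t\,dx\,dt\le re^\beta J.$$
It follows that
$$\xi(G)\ge e^{-\beta}\int_G\min\{\rho,\rho\circ H_1\}\ge e^{-\beta}\mu(G)-rJ\ge\mu(G)-\beta-rJ.\qquad\square$$

**Remark 4.2.** The derivative $DH_1$ need not be close to the identity. Only its determinant is controlled. This is why we work in the space of all sequences, where $\Phi_1$ is $C^1$-close to the identity along the orbits considered.

### 4.2. From the invariant measure to Lebesgue measure

Theorem 4.1 needs a smooth initial law, whereas $\nu$ may be singular. The next lemma connects the two. Fix $r_0>0$ such that the closed $2r_0$-neighbourhood of $\mathcal X$ lies in the interior of $Q$. In case C(2), we also require $Dg$ to be invertible on this neighbourhood.

**Lemma 4.3.** *Suppose that Assumptions B and C hold. There are $\lambda\in(0,1)$ and $q_1\ge1$ with the following property. Let $K\subset\mathcal X$ be a compact set such that $\sup_KL_N\le N^{q_0}$ for all large $N$. Then there is a compact set $W$ such that:*

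1. *for each $y\in W$ there is $x\in K$ with $|g^iy-g^ix|\le r_0\lambda^i$ for all $i\ge0$;*
2. *$\sup_WL_N\le N^{q_1}$ for all large $N$;*
3. *$\nu$-almost every point of $K$ is a Lebesgue density point of $W$.*

*Proof.* In case C(1), take $W=K$.

In case C(2), we use Pesin's stable manifold and absolute continuity theorems [21], [2, Chapters 7 and 8]. They provide $\lambda<1$ and compact sets $P_1\subset P_2\subset\cdots$, whose union has full measure, with the following properties.

- On each $P_\ell$, the local stable and unstable manifolds have uniform size and vary continuously in the $C^1$ topology.
- If $x\in P_\ell$ and $y\in W^s_{\rm loc}(x)$, then $|g^iy-g^ix|\le C_\ell\lambda^i|y-x|$.
- The holonomy along these stable manifolds between two nearby transversals is injective and absolutely continuous. Its Jacobian tends uniformly to $1$ as the $C^1$ distance between the transversals tends to $0$.

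Let $W$ be the set of all $y$ that satisfy (1). It is compact.

To prove (2), let $y\in W$, with $x$ as in (1). Put $m=\lceil(q_0+1)\log N/\log(1/\lambda)\rceil$. Consider only the equations $v_{i+1}-Dg(g^ix)v_i=w_i$ with $m\le i<N$. Extending $\mathbf w$ by zero shows that they have a right inverse of norm at most $N^{q_0}$. Replacing $x$ by $y$ changes these equations by $O(\lambda^m)=O(N^{-q_0-1})$. By (2.2), for large $N$ the equations along the orbit of $y$ have a solution with $|(v_m,\dots,v_N)|\le2N^{q_0}|\mathbf w|$. For $i<m$, solve backwards by $v_i=Dg(g^iy)^{-1}(v_{i+1}-w_i)$. This costs a factor of at most $C^m$, a fixed power of $N$, and proves (2).

To prove (3), put $K'=K\cap P_\ell$. The conditional measures of $\nu$ on unstable manifolds are absolutely continuous. So $\nu$-almost every $x\in K'$ is a density point of $K'\cap\Gamma$ inside $\Gamma=W^u_{\rm loc}(x)$. Fix such an $x$, and write $\Gamma_\delta=\Gamma\cap B(x,\delta)$.

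For $b\in E^s(x)$ with $|b|\le\delta$, let $p_b$ be the stable holonomy from $K'\cap\Gamma_\delta$ to the translate $\Gamma+b$. As $\delta\to0$, the stable manifolds involved become parallel to $E^s(x)$. Hence $p_b(x')=x'+b+o(\delta)$, and the Jacobian of $p_b$ is $1+o(1)$, uniformly in $x'$ and $b$. The image of $p_b$ therefore lies in $\Gamma_{\delta+o(\delta)}+b$ and has volume $(1-o(1))\operatorname{vol}\Gamma_\delta$. So it covers all but a fraction $o(1)$ of $\Gamma_\delta+b$. It lies in $W$ when $\delta$ is small.

Finally, $(x',b)\mapsto x'+b$ is a $C^1$ chart near $x$. By Fubini's theorem, $x$ is a density point of $W$. Letting $\ell\to\infty$ gives (3). $\square$

## 5. Examples

### 5.1. Young towers

Suppose that $(g,\nu)$ is modelled by a Young tower with exponential tails in the sense of [27]. We use the following consequences of that definition.

**(Y1)** There is a uniform Young tower $(\Delta,T,\tilde\nu)$ with exponential tails, equipped with its separation metric as in [7, Section 3]. There is a Lipschitz map $\pi:\Delta\to\mathcal X$ with $\pi\circ T=g\circ\pi$ and $\pi_*\tilde\nu=\nu$.

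**(Y2)** If $g$ is a diffeomorphism near $\mathcal X$, the tower is two-sided and $\nu$ is an ergodic SRB measure. The base carries continuous transverse families of stable and unstable discs of positive, complementary dimensions. Their tangent spaces, pushed up the tower by $Dg$, form an invariant splitting $\mathbb R^d=E^s(z)\oplus E^u(z)$. It is continuous in $z\in\Delta$, since the level is locally constant.

The stable discs are contracted exponentially forwards, and the unstable discs backwards. So the exponents are almost everywhere negative on $E^s$ and positive on $E^u$.

**Proposition 5.1.** *Let $(g,\nu)$ be modelled by a Young tower with exponential tails. Suppose that either*

*(a) $d=1$ and $\nu$ has a density in $L^p$ for some $p>1$, or*

*(b) $g$ is a diffeomorphism near $\mathcal X$.*

*Then Assumptions A, B and C hold. Assumption D holds if $d\le2$, or if $\nu$ is absolutely continuous.*

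*Proof.* Assumption C is immediate.

*Assumption A.* Chazottes and Gouëzel [7, Theorems 3.1 and 3.4] prove the following for aperiodic one-sided and two-sided towers as in (Y1). If $\mathcal K$ has Lipschitz constant $\ell_i$ in its $i$-th variable, then $\mathcal K(z,Tz,\dots)$ deviates from its mean by more than $t$ with probability at most $2\exp(-ct^2/\sum\ell_i^2)$.

For an average of $N$ windows of length $m$, we have $\max\ell_i\le m/N$ and $\sum\ell_i\le m$. So $\sum\ell_i^2\le m^2/N$, and the inequality of Assumption A holds on $\Delta$. If the tower has period $k>1$, apply the theorem to $T^k$ on the levels divisible by $k$, grouping the windows $k$ at a time. At most $2k$ windows are left over. They change the average by $O(m/N)$, which is absorbed in the constants. The inequality passes to $\mathcal X$ because $\pi$ is Lipschitz.

*Assumption B in case (a).* Let $S=\{x\in\mathcal X:|(g^m)'(x)|\le t\}$. Then $\operatorname{Leb}(g^mS)\le2Rt$. By invariance and Hölder's inequality,
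$$\nu(S)\le\nu(g^mS)\le Ct^{1-1/p},$$
uniformly in $m$. Writing $x_j=g^jx$, the equation $\mathcal D\mathbf v=\mathbf w$ is solved by
$$v_j=-\sum_{j<i\le N}\frac{w_{i-1}}{(g^{i-j})'(x_j)}.$$
If all these derivatives exceed $t$ in modulus, then $L_N(x)\le N/t$. Hence
$$\nu(L_N>N/t)\le CN^2t^{1-1/p}. \tag{5.1}$$
Take $t=N^{-4p/(p-1)}$ and apply the Borel–Cantelli lemma.

*Assumption B in case (b).* Let $M_1\ge2$ bound $\|Dg^{\pm1}\|$ on $\mathcal X$. Let $P^s(z)$ and $P^u(z)$ be the projections of the splitting. If $k$ and $\kappa$ are large, the bounded continuous functions
$$\varphi_1=\log\|Dg^k|_{E^s}\|,\qquad\varphi_2=\log\|(Dg^k|_{E^u})^{-1}\|,\qquad\varphi_3=\min\{1,\|P^s\|/\kappa\}-\tfrac12$$
on $\Delta$ have negative means.

Each $\varphi_a$ is the decreasing limit, as $\ell\to\infty$, of the Lipschitz functions $z\mapsto\sup_{z'}\{\varphi_a(z')-\ell\operatorname{dist}(z,z')\}$. So it lies below a Lipschitz function of negative mean. Concentration on $\Delta$ then gives
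$$\tilde\nu\Big(\sum_{i<m}\varphi_a\circ T^i\ge0\Big)\le Ce^{-cm}.$$
Let $m_N=\lceil C_1\log N\rceil$ with $C_1$ large. By the Borel–Cantelli lemma, for almost every $z$ and all large $N$,
$$\sum_{i<m}\varphi_a(T^{j+i}z)<0\qquad(0\le j\le N,\ m\ge m_N,\ a=1,2,3). \tag{5.2}$$

Take $a=3$. Within $m_N$ steps after any time $j\le N$, there is a time at which $\|P^s\|<\kappa$. Since $P^s\circ T=Dg\,P^sDg^{-1}$, it follows that $\|P^s(T^jz)\|\le\kappa M_1^{2m_N}$. The same bound, plus one, holds for $P^u$.

Take $a=1$. Cut an orbit segment of length $m$ into blocks of length $k$, and average over the $k$ possible offsets. This gives
$$\log\|Dg^m|_{E^s(T^jz)}\|\le\frac1k\sum_{i<m}\varphi_1(T^{j+i}z)+3k\log M_1.$$
By (5.2), the left side is at most $3k\log M_1$ when $m\ge m_N$. It is at most $m_N\log M_1$ otherwise. The same argument with $a=2$ bounds $(Dg^m|_{E^u(T^jz)})^{-1}$.

Now put $x_j=\pi T^jz$. The equation $\mathcal D\mathbf v=\mathbf w$ is solved by
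$$v_j=\sum_{1\le i\le j}Dg^{j-i}(x_i)P^s(T^iz)w_{i-1}-\sum_{j<i\le N}Dg^{i-j}(x_j)^{-1}P^u(T^iz)w_{i-1}.$$
We have just bounded every coefficient by a fixed power of $N$. This proves Assumption B.

*Assumption D.* If $\nu$ is absolutely continuous, Lebesgue's differentiation theorem gives it with $\gamma=d$. In case (b) with $d=2$, let $\chi^s<0<\chi^u$ be the exponents. The entropy of $\nu$ equals $\chi^u$ [17]. By Young's formula [26], the local dimension of $\nu$ is almost everywhere $1+\chi^u/|\chi^s|$. Any $\gamma$ strictly between $1$ and this number will do. $\square$

### 5.2. Logistic and Hénon maps

**Example 5.2.** Let $g(x)=ax(1-x)$ satisfy the Collet–Eckmann condition. This holds for $a=4$, and for almost every $a\in(0,4]$ without an attracting periodic orbit [1]. Such a map is modelled by a Young tower with exponential tails [4, 27]; the uniform backward contraction behind (Y1) is in [20]. Its invariant density lies in $L^p$ for all $p<2$ [5]. So Assumptions A–D hold, with $\gamma=1$.

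**Example 5.3.** Let $g(x,y)=(1-ax^2+y,\,bx)$, with $(a,b)$ in the positive measure set of Benedicks–Carleson parameters. A Young tower with exponential tails is constructed in [3]. So Assumptions A–D hold.

# Part 2. The Bootstrap

## 6. The Bootstrap Algorithm

As in [14], we iterate $\hat g$ from a slightly perturbed data point. We make two changes. Each run is much longer than the data and is cut into windows of length $n$. The runs are then combined by a median, a standard way of amplifying a success probability.

> **Algorithm 1.**
>
> *Input:* data $X_0,\dots,X_{n-1}$, an estimator $\hat g:Q\to\mathbb R^d$, a run length $N$, and an odd number $B$ of runs.
>
> For $b=1,\dots,B$, independently:
>
> 1. Choose a data point uniformly at random. Add a Gaussian vector with mean $0$ and covariance $\delta^2I$, where $\delta=n^{-1/4}$. Call the result $X_0^*$.
> 2. Put $X_i^*=\hat g(X_{i-1}^*)$ for $1\le i<N+n$. Any point outside $Q$, including $X_0^*$, is replaced by the nearest point of $Q$.
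> 3. Compute
> $$A^{*,b}=\frac1N\sum_{j<N}h(X_j^*),\qquad F^{*,b}(z)=\frac1N\sum_{j<N}\mathbf 1\{t_n(X_j^*,\dots,X_{j+n-1}^*;A^{*,b})\le z\}.$$
>
> *Output:* $A_n^*=\operatorname{median}_bA^{*,b}$ and $F_n^*(z)=\operatorname{median}_bF^{*,b}(z)$.

The function $F_n^*$ is a distribution function. Confidence sets for $A$ are obtained from its quantiles $z_\alpha^*=\inf\{z:F_n^*(z)\ge\alpha\}$ in the usual way.

## 7. Asymptotic Accuracy of the Bootstrap

### 7.1. The bootstrap distribution

Probabilities below refer to both the data and the simulation.

**Theorem 7.1.** *Suppose that Assumptions A, B and C hold. There is $q\ge1$, depending only on $(g,\nu)$, with the following property. Let $t_n$ satisfy (2.1), let $N=N_n\ge(n\Lambda_n)^8$, and let $M<\infty$. For any estimator $\hat g$, define the event*
$$\mathcal E_n=\{\|\hat g\|_{C^2}\le M,\ \|\hat g-g\|_{C^1}\le N^{-q}\}.$$
*Then, for all large $n$, the inequalities*
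$$d_L(F_n^*,F_n)\le4N^{-1/8},\qquad|A_n^*-A|\le2N^{-1/4} \tag{7.1}$$
*hold with probability at least $1-p_n$, where*
$$p_n=\mathbb P(\mathcal E_n^c)+Ce^{-c\sqrt n}+e^{-B/6}.$$

*Proof.* Put $\eta=N^{-1/8}$, so that $n\Lambda_n\le1/\eta$. For $z\in\eta\mathbb Z$, let $\chi_z$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\eta,\infty)$, and be linear in between. The function $\psi_z=\chi_z\circ t_n(\,\cdot\,;A)$ is $(\Lambda_n/\eta)$-Lipschitz in each variable.

For $\mathbf y\in Q^{N+n}$, let $A(\mathbf y)$ and $F_{\mathbf y}$ be the results of applying step 3 of the algorithm to $\mathbf y$. Let $\bar\psi_z(\mathbf y)$ be the average of $\psi_z$ over the same $N$ windows. For $k=1,2$, call $\mathbf y$ *$k$-typical* if
$$|A(\mathbf y)-A|\le k\eta^2\quad\text{and}\quad|\bar\psi_z(\mathbf y)-\mathbb E\psi_z(X_0,\dots,X_{n-1})|\le k\eta\ \text{ for all }z\in\eta\mathbb Z.$$

*Step 1: a $2$-typical run is accurate.* Let $\mathbf y$ be $2$-typical. Replacing $A(\mathbf y)$ by $A$ changes $t_n$ by at most $2\Lambda_n\eta^2\le2\eta$. Given $s\in\mathbb R$, choose $z\in\eta\mathbb Z$ in $[s+2\eta,s+3\eta)$. Then
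$$F_{\mathbf y}(s)\le\bar\psi_z(\mathbf y)\le F_n(z+\eta)+2\eta\le F_n(s+4\eta)+2\eta.$$
Choosing $z\in(s-4\eta,s-3\eta]$ gives $F_{\mathbf y}(s)\ge F_n(s-4\eta)-2\eta$ in the same way. These inequalities pass to the median. So (7.1) holds whenever more than half of the runs are $2$-typical.

*Step 2: true orbits are $1$-typical.* The range of $t_n(\,\cdot\,;A)$ has length $O(1/\eta)$. Hence only $O(\eta^{-2})$ of the functions $\psi_z$ are non-constant. By Assumption A, a true orbit fails to be $1$-typical with probability at most
$$C\eta^{-2}\exp\Big(-\frac{cN\eta^4}{(n\Lambda_n)^2}\Big)+Ce^{-cN\eta^4}\le CN^{1/4}e^{-cN^{1/4}}.$$
This is summable in $n$, because $N\ge n^8$. By the Borel–Cantelli lemma and Assumption B, there are $n_0$ and a compact set $K\subset\mathcal X$ with $\nu(K)\ge0.99$ such that:

- the orbit of every $x\in K$ is $1$-typical for every $n\ge n_0$;
- $L_{N'}\le(N')^{q_0}$ on $K$ for every $N'\ge n_0$.

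Let $W$ be the set given by Lemma 4.3. The sets $K$ and $W$ depend neither on $n$ nor on the data.

*Step 3: most runs start in $W$.* Let $\mu^*$ be the law, given the data, of the point drawn in step 1 of the algorithm. It has a smooth density with $J\le C/\delta$. Let $w_\delta(x)$ be the Gaussian mass of $W$ for mean $x$ and covariance $\delta^2I$. Then
$$\mu^*(W)=\frac1n\sum_{j<n}w_\delta(X_j).$$
We have $w_\delta(x)\to1$ at each density point of $W$. So $\liminf_{\delta\to0}\nu(w_\delta)\ge0.99$, by Lemma 4.3(3) and Fatou's lemma. Also, $w_\delta$ is $(C/\delta)$-Lipschitz. For large $n$, Assumption A gives
$$\mathbb P(\mu^*(W)<0.9)\le Ce^{-cn\delta^2}=Ce^{-c\sqrt n}.$$

*Step 4: most runs are $2$-typical.* Condition on data for which $\mathcal E_n$ holds and $\mu^*(W)\ge0.9$. Multiply $g$ and $\hat g$ by a fixed smooth function that is supported in the interior of $Q$ and equals $1$ near the closed $2r_0$-neighbourhood of $\mathcal X$. Apply Theorem 4.1 to the resulting maps, with initial law $\mu^*$, horizon $N+n-1\le2N$, and
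$$G=W,\qquad L=(2N)^{q_1},\qquad\varepsilon=CN^{-q},\qquad q=2q_1+2.$$
Then $\beta=O(N^{-1/2})$, $r=O(N^{-3/2})$ and $rJ\to0$.

So, for large $n$, with conditional probability at least $0.8$ a run stays within $r$ of the orbit of a point of $W$. In that case it remains in the $2r_0$-neighbourhood of $\mathcal X$, where neither the cutoff nor the projection onto $Q$ has any effect. By Lemma 4.3(1), there is $x\in K$ with
$$\sum_{i<N+n}|X_i^*-g^ix|\le\frac{r_0}{1-\lambda}+2Nr\le C.$$
Passing from the orbit of $x$ to the run changes $A(\cdot)$ by $O(1/N)=O(\eta^8)$. It changes each $\bar\psi_z$ by $O(n\Lambda_n/(\eta N))=O(\eta^6)$. The orbit of $x$ is $1$-typical, so the run is $2$-typical when $n$ is large.

The runs are conditionally independent. By Hoeffding's inequality, more than half of them are $2$-typical, except with conditional probability at most $e^{-2(0.3)^2B}\le e^{-B/6}$. Step 1 completes the proof. $\square$

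### 7.2. Coverage and the Kolmogorov distance

**Corollary 7.2.** *In the setting of Theorem 7.1, put $\eta_n=4N^{-1/8}$. For all large $n$ and all $\alpha\in(\eta_n,1-\eta_n)$,*
$$\mathbb P(T_n<z_\alpha^*-\eta_n)-\eta_n-p_n\le\alpha\le\mathbb P(T_n\le z_\alpha^*+\eta_n)+\eta_n+p_n.$$
*Moreover, the following hold with probability at least $1-p_n$.*

1. *$\sup_z|F_n^*(z)-F_n(z)|\le\eta_n+\sup_z\mathbb P(z<T_n\le z+\eta_n)$.*
2. *If $F_n^*$ and $F_n$ are both convolved with the normal law of mean $0$ and variance $\eta_n$, their Kolmogorov distance is at most $\eta_n+\sqrt{\eta_n}$.*

*Proof.* Consider the deterministic numbers
$$z_-=\inf\{z:F_n(z)\ge\alpha-\eta_n\},\qquad z_+=\sup\{z:\mathbb P(T_n<z)\le\alpha+\eta_n\}.$$
When (7.1) holds, $z_\alpha^*+\eta_n\ge z_-$ and $z_\alpha^*-\eta_n\le z_+$. Since $\mathbb P(T_n\le z_-)\ge\alpha-\eta_n$ and $\mathbb P(T_n<z_+)\le\alpha+\eta_n$, the first claim follows. Statement (1) follows from the definition of $d_L$. For (2), convolve the inequalities defining $d_L$, and note that the smoothed version of $F_n$ is $\eta_n^{-1/2}$-Lipschitz. $\square$

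**Remark 7.3.** If $T_n$ has an Edgeworth expansion of order $k$, the right side of (1) is $O(\eta_n)+o(n^{-k/2})$. See [12, 13] for such expansions. No expansion is needed for $\hat g$. The coverage bound and statement (2) need no expansion at all, and no non-lattice condition.

## 8. Application of the Bootstrap to the Examples

### 8.1. Choice of $\hat g$

Let $I=[-R,R]$ and $\Omega_\tau=\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,I)<\tau\}$. We now assume that $g$ extends from $Q$ to a bounded holomorphic map on $\Omega_{2\tau}^d$, for a known $\tau>0$. For a polynomial map, any $\tau$ will do.

Let $\hat g$ be the map of least norm in the Bergman space of $\Omega_{2\tau}^d$ such that
$$\hat g(X_i)=X_{i+1},\qquad0\le i\le n-2. \tag{8.1}$$
This is kernel interpolation, and $\hat g$ is found by solving a linear system. By uniqueness and symmetry under conjugation, $\hat g$ is real on $Q$. Since $g$ also satisfies (8.1), the Bergman norm of $\hat g$ is at most that of $g$. Consequently, $\sup_{\Omega_\tau^d}|\hat g|$ and $\|\hat g\|_{C^2}$ are bounded by a constant $M$ independent of $n$ and of the data.

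### 8.2. Accuracy of $\hat g$

The data lie on an attractor that may have zero volume. They still force $\hat g-g$ to be small on all of $Q$, because a holomorphic function that is not small cannot have many well separated real zeros. Estimates of this kind go back to [10]; see [25] for polynomials. We prove the version that we need.

**Lemma 8.1.** *Let $u\not\equiv0$ be holomorphic on $\Omega_\tau^d$, with $|u|\le1$. Let $Z_s$ be the set of points of $Q$ within sup-distance $s$ of a zero of $u$ in $Q$. For $s$ small in terms of $\tau$,*
$$\operatorname{Leb}(Z_s)\le Cs\log\frac1s\,\log\frac1{\max_Q|u|},$$
*where $C$ depends only on $d$, $R$ and $\tau$.*

*Proof.* Let $\psi\le0$ be subharmonic on $\Omega_\tau$, and let $t_0\in I$ satisfy $\psi(t_0)>-\infty$. By Riesz's theorem, $-\psi$ is a Green potential plus a non-negative harmonic function. Let $\omega$ be the part of the Riesz measure that lies in $\Omega_{3\tau/4}$. The Green function with pole in $I$ is bounded below on that set, so $\omega(\mathbb C)\le C|\psi(t_0)|$. What remains of $-\psi$, after subtracting the potential of $\omega$, is non-negative and harmonic on $\Omega_{3\tau/4}$, and at most $|\psi(t_0)|$ at $t_0$. By Harnack's inequality, on $\Omega_{\tau/2}$ we can write
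$$\psi(\zeta)=\int\log|\zeta-a|\,d\omega(a)+H(\zeta),\qquad\omega(\mathbb C)+\|H\|_{C^1(\Omega_{\tau/2})}\le C|\psi(t_0)|.$$
In particular,
$$\int_I|\psi|\le C|\psi(t_0)|. \tag{8.2}$$
If $|\zeta|\le4s$, then $\log|t+\zeta-a|-\log|t-a|\le\log(1+4s/|t-a|)$. The integral of the right side over $t\in I$ is at most $Cs\log(1/s)$, uniformly in $a$. After averaging over $t_0$, we obtain
$$\int_I\Big(\sup_{|\zeta|\le4s}\psi(t+\zeta)-\psi(t)\Big)dt\le Cs\log\frac1s\int_I|\psi|. \tag{8.3}$$

Now let $\phi_0=\log|u|$, and define
$$\phi_j(x)=\sup_{|\zeta|\le4s}\phi_{j-1}(x+\zeta e_j),\qquad j=1,\dots,d.$$
Then $\phi_0\le\phi_j\le0$. Also, $\phi_{j-1}$ is subharmonic in the $j$-th variable on $\Omega_\tau$, or identically $-\infty$, when the other variables are fixed in $I$. Apply (8.3) in that variable, integrate over the others, and sum over $j$. This gives
$$\int_Q(\phi_d-\phi_0)\le Cs\log\frac1s\int_Q|\phi_0|.$$
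Applying (8.2) in each variable in turn, starting from a point where $|u|$ is largest on $Q$, gives $\int_Q|\phi_0|\le C\log(1/\max_Q|u|)$.

Finally, let $x\in Z_s$, and let $x'$ be a zero within sup-distance $s$ of $x$. The polydisc of radius $3s$ about $x'$ lies in the polydisc of radius $4s$ about $x$. Schwarz's lemma on the complex line through $x'$ and $x$ yields $|u(x)|\le\frac13e^{\phi_d(x)}$. So $\phi_d-\phi_0\ge\log3$ on $Z_s$, and the lemma follows. $\square$

**Proposition 8.2.** *Suppose that Assumptions A and D hold, and that $g$ and $\hat g$ are as in Section 8.1. Put*
$$\theta_0=\frac{\gamma-d+1}{d+3}.$$
*For every $0<\theta<\theta_0$ and all large $n$,*
$$\mathbb P\big(\|\hat g-g\|_{C^1}>e^{-n^\theta}\big)\le Ce^{-c\sqrt n}.$$

*Proof.* Tile $Q$ by cubes of side $s\asymp n^{-1/(d+3)}$. For a non-empty union $S$ of tiles, let $f_S=(1-\operatorname{dist}(\cdot,S)/s)_+$. There are at most $2^{Cs^{-d}}$ such functions, and each is $(1/s)$-Lipschitz. By Assumption A, outside an event of probability
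$$C\,2^{Cs^{-d}}e^{-cns^2}\le Ce^{-c\sqrt n},$$
the average of every $f_S$ over $X_0,\dots,X_{n-2}$ is within $\nu(E)/2$ of $\nu(f_S)$.

Take for $S$ the union of the tiles that contain one of these data points. The average of $f_S$ is then $1$. So the $s$-neighbourhood of $S$ meets $E$ in a set of measure at least $\nu(E)/2$. By Assumption D, the neighbourhood of one tile contributes at most $Cs^\gamma$. Hence $S$ contains at least $cs^{-\gamma}$ tiles, and $\operatorname{Leb}(S)\ge cs^{d-\gamma}$.

Let $u\not\equiv0$ be a coordinate of $\hat g-g$, divided by a fixed constant so that $|u|\le1$ on $\Omega_\tau^d$. By (8.1), $S\subset Z_s$. Lemma 8.1 gives
$$\log\frac1{\max_Q|u|}\ge\frac{c\,s^{-(\gamma-d+1)}}{\log(1/s)}\ge\frac{c\,n^{\theta_0}}{\log n}.$$
We conclude with the interpolation inequality $\|u\|_{C^1}\le C\|u\|_{C^0}^{1/2}\|u\|_{C^2}^{1/2}$. $\square$

### 8.3. Accuracy to all orders

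**Theorem 8.3.** *Let $g$ be analytic as in Section 8.1, and suppose that Assumptions A–D hold. This includes:*

- *every Collet–Eckmann logistic map;*
- *every analytic planar diffeomorphism modelled by a Young tower with exponential tails, in particular the Benedicks–Carleson Hénon maps;*
- *every such diffeomorphism in $\mathbb R^d$ for which $\nu$ has local dimension greater than $d-1$.*

*Let $t_n$ satisfy (2.1) with $\Lambda_n$ of at most polynomial growth, and let $0<\theta<\theta_0$. Run Algorithm 1 with the interpolant (8.1), with $B\ge\sqrt n$ and $N=\lceil\exp(8n^\theta)\rceil$. Then, for all large $n$, with probability at least $1-Ce^{-c\sqrt n}$,*
$$d_L(F_n^*,F_n)\le4e^{-n^\theta},\qquad|A_n^*-A|\le2e^{-2n^\theta}.$$
*In particular, almost surely these bounds hold for all large $n$. Corollary 7.2 applies with $\eta_n\le4e^{-n^\theta}$ and $p_n\le Ce^{-c\sqrt n}$.*

*Proof.* The listed systems satisfy the assumptions, by Section 5. For large $n$ we have $N\ge(n\Lambda_n)^8$. If $\theta<\theta'<\theta_0$, we also have $e^{-n^{\theta'}}\le N^{-q}$ for large $n$. So Proposition 8.2 gives $\mathbb P(\mathcal E_n^c)\le Ce^{-c\sqrt n}$, and Theorem 7.1 applies. The almost sure statement follows from the Borel–Cantelli lemma. $\square$

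**Remark 8.4.** It is not necessary to know $\theta_0$ or $q$. The same proof shows that $N=\lceil n^{\log n}\rceil$ gives an error $O(n^{-k})$ for every $k$ at once. For a single large $k$, the choice $N=n^{8k}$ gives $d_L(F_n^*,F_n)\le4n^{-k}$ with polynomially many evaluations of $\hat g$.

**Remark 8.5.** Suppose instead that $X_0$ has a known law $\mu$ with a $C^1$ density. One may then simulate independent $\hat g$-orbits of length $n$ from $\mu$, as in [14]. Theorem 4.1 couples the whole pseudo-orbit with a true one, with failure probability at most $\mu(L_n>L)+\beta+rJ$.

For interval maps as in Proposition 5.1(a) and $\mu\le C\nu$, take $L=\varepsilon^{-1/4}$, where $\varepsilon$ is the $C^1$ error of $\hat g$. By (5.1), both the failure probability and the distance between the orbits are $O(n^C\varepsilon^c)$. When $g$ is analytic, Proposition 8.2 makes them stretched exponentially small. This covers $g(x)=4x(1-x)$ with any $C^1$ initial density supported in $[0,1]$, the map for which [14] had only numerical evidence.

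## References

1. A. Avila and C. G. Moreira, Statistical properties of unimodal maps: the quadratic family, *Ann. of Math.* 161 (2005).
2. L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press, 2007.
3. M. Benedicks and L.-S. Young, Markov extensions and decay of correlations for certain Hénon maps, *Astérisque* 261 (2000).
4. H. Bruin, S. Luzzatto and S. van Strien, Decay of correlations in one-dimensional dynamics, *Ann. Sci. Éc. Norm. Supér.* 36 (2003).
5. H. Bruin, J. Rivera-Letelier, W. Shen and S. van Strien, Large derivatives, backward contraction and invariant densities for interval maps, *Invent. Math.* 172 (2008).
6. N. Chandramoorthy and Q. Wang, On the probability of finding nonphysical solutions through shadowing, *J. Comput. Phys.* 440 (2021).
7. J.-R. Chazottes and S. Gouëzel, Optimal concentration inequalities for dynamical systems, *Comm. Math. Phys.* 316 (2012).
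8. S.-N. Chow and K. J. Palmer, On the numerical computation of orbits of dynamical systems: the higher dimensional case, *J. Complexity* 8 (1992).
9. N. Dobbs and A. Korepanov, On the timescale at which statistical stability breaks down, arXiv:1807.03652.
10. H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, *Invent. Math.* 93 (1988).
11. B. Efron, Bootstrap methods: another look at the jackknife, *Ann. Statist.* 7 (1979).
12. K. Fernando and C. Liverani, Edgeworth expansions for weakly dependent random variables, *Ann. Inst. Henri Poincaré Probab. Stat.* 57 (2021).
13. K. Fernando and F. Pène, Expansions in the local and the central limit theorems for dynamical systems, *Comm. Math. Phys.* 389 (2022).
14. K. Fernando and N. Zou, The bootstrap for dynamical systems, arXiv:2108.08461.
15. F. Götze and H. R. Künsch, Second-order correctness of the blockwise bootstrap for stationary observations, *Ann. Statist.* 24 (1996).
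16. S. M. Hammel, J. A. Yorke and C. Grebogi, Do numerical orbits of chaotic dynamical processes represent true orbits?, *J. Complexity* 3 (1987).
17. F. Ledrappier and J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula, *Ergodic Theory Dynam. Systems* 2 (1982).
18. K. McGoff, S. Mukherjee and N. Pillai, Statistical inference for dynamical systems: a review, *Stat. Surv.* 9 (2015).
19. J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).
20. T. Nowicki and D. Sands, Non-uniform hyperbolicity and universal bounds for S-unimodal maps, *Invent. Math.* 132 (1998).
21. Ya. B. Pesin, Families of invariant manifolds corresponding to nonzero characteristic exponents, *Math. USSR Izv.* 10 (1976).
22. H. Thunberg, Unfolding of chaotic unimodal maps and the parameter dependence of natural measures, *Nonlinearity* 14 (2001).
23. S. Tikhomirov, Hölder shadowing on finite intervals, arXiv:1106.4053.
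24. Q. Wang, Convergence of the least squares shadowing method for computing derivative of ergodic averages, arXiv:1304.3635.
25. Y. Yomdin, Remez-type inequality for discrete sets, *Israel J. Math.* 186 (2011).
26. L.-S. Young, Dimension, entropy and Lyapunov exponents, *Ergodic Theory Dynam. Systems* 2 (1982).
27. L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity, *Ann. of Math.* 147 (1998).
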